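\documentclass[twoside,centertags]{amsart}

\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[equation]{Example}

\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Cylinders for non-symmetric DG-operads]{Cylinders for non-symmetric DG-operads via a uniqueness argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Muro's two theorems on cylinders for non-symmetric DG-operads over a commutative ring. The canonical cylinder of a cellular operad is constructed by inverting one chain map. For the $A$-infinity operad, we identify it with the operad of $A$-infinity maps with identity linear part by a uniqueness argument, without evaluating the recursion that defines it.
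\end{abstract}

\maketitle

\section*{Introduction}

To write down a homotopy between two maps one needs a cylinder of their source, preferably with few generators and a known differential. For a cellular DG-algebra there is such a cylinder, due to Baues and Lemaire \cite{bl}. Each generator $x$ gives rise to two end copies $i_0x$, $i_1x$ and a suspension $\sigma x$, and $d\sigma x$ is defined by means of a derivation. This recipe does not carry over to DG-operads, where the vertices of a tree have no linear order compatible with all compositions.

Muro \cite{muro} nevertheless constructed a cylinder $I\cO$ with these generators for every cellular non-symmetric DG-operad $\cO$, over any commutative ring. The derivation is replaced by a chain homotopy $h$ which deforms $I\cO$ onto one end. The differential and the homotopy are defined together, cell by cell, and the inductive step is \cite[Theorem 1.21]{muro}. He then proved that the cylinder of the $A$-infinity operad $\cA_\infty$ governs $A$-infinity maps with identity linear part \cite[Theorem 2.2]{muro}. We reprove both results, with the same hypotheses and formulas, as Theorems \ref{step} and \ref{ainf}.

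The original proof of the first theorem applies the basic perturbation lemma, and then verifies three identities which say that the lemma has altered nothing but the homotopy. We check instead, on generators, that the inclusions and the projection are DG-operad maps. After this, the homotopy is obtained in a few lines by inverting a chain map.

The larger saving is in the second theorem. Its original proof \cite[Lemma 2.10]{muro} evaluates $h$ by a simultaneous induction on two families of formulas, with several pages of cases depending on the relative sizes of the arities, and ends by matching two multiple sums. We do not compute any non-zero value of $h$ from its definition. A cycle killed by $h$ and by the projection is zero, and we show that the difference between $d\sigma\mu_n$ and its expected value is such a cycle. This takes two short lemmas, one on trees and one on formal series.

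The constructions and statements are Muro's, as is the use of the operadic suspension to handle signs. Our Lemma \ref{shield} extends his vanishing lemma \cite[Lemma 1.29]{muro} to a class of trees for which the induction is shorter. Correcting a homotopy by the inverse of $dh+hd$ is a known device in perturbation theory, see Bordemann, Herbig and Pflaum \cite[Appendix A]{bhp}. Lemma \ref{bianchi} is a form of the usual check that the $A$-infinity map equations define a differential. Cylinders with closed formulas were given for cobar constructions by Fresse \cite[\S5]{fresse} and, for properads in characteristic $0$, by Hoffbeck, Leray and Vallette \cite{hlv}. Markl \cite{markl} resolved the two-coloured operad of maps by correcting the differential one arity at a time. Those papers do not identify the output of Muro's recursion, and we know of no proof of that identification other than the one in \cite{muro}. No result of \cite{muro} is used below. We take from the literature only standard facts on coproducts and model structures, recalled where they are needed.

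\section{Cylinders}

Let $\Bbbk$ be a commutative ring. Complexes of $\Bbbk$-modules are $\mathbb Z$-graded, with differentials of degree $-1$, and signs follow the Koszul rule. Operads are non-symmetric, with no restriction in arities $0$ and $1$. We write $\circ_j$ and $x(y_1,\dots,y_r)$ for their compositions, and $\cF(V)$ for the free operad on a sequence $V=\{V(n)\}_{n\geq0}$. Constructions on complexes are applied to sequences in each arity. We use the model structure on DG-operads whose fibrations and weak equivalences are the aritywise surjections and quasi-isomorphisms \cite[Theorem 1.1]{htnso}.

\begin{defn}
A \emph{strong deformation retraction} (SDR) of a complex $Y$ onto $X$ is a pair of chain maps $i\colon X\to Y$, $p\colon Y\to X$ and a degree $+1$ map $h\colon Y\to Y$ with
\[
pi=1,\qquad dh+hd=ip-1,\qquad ph=0,\qquad hi=0,\qquad h^2=0.
\]
A \emph{strong pseudo-cylinder} of a DG-operad $\cO$ is a DG-operad $\cP$ with DG-operad maps $i_0,i_1\colon\cO\to\cP$, $p\colon\cP\to\cO$ and a map $h_\cO$, such that $(i_0,p,h_\cO)$ is an SDR in each arity and $pi_1=1$. It is a \emph{strong cylinder} if moreover $(i_0,i_1)\colon\cO\amalg\cO\to\cP$ is a cofibration.
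\end{defn}

The cylinder of a complex $X$ is $IX=i_0X\oplus\sigma X\oplus i_1X$, where $\sigma$ raises degrees by one, $i_0$ and $i_1$ are chain maps, and $d\sigma x=i_0x-i_1x-\sigma dx$. It carries the SDR $(i_0,p,h_I)$ with
\[
pi_0=pi_1=1,\qquad p\sigma=0,\qquad h_Ii_1=\sigma,\qquad h_Ii_0=h_I\sigma=0.
\]

An ordered tensor product of $m$ SDRs is an SDR, with maps $i^{\otimes m}$, $p^{\otimes m}$ and the classical homotopy
\begin{equation}\label{tensor}
\sum_{k=1}^m(ip)^{\otimes(k-1)}\otimes h\otimes1^{\otimes(m-k)}.
\end{equation}
Indeed, its commutator with $d$ telescopes to $(ip)^{\otimes m}-1$. Every summand has a tensor factor $h$, so it is killed by composition with $p^{\otimes m}$ or $i^{\otimes m}$. The composite of two summands has a tensor factor $h^2$, $hip$ or $iph$, so it is zero.

All trees are planar and rooted. Their inner vertices are listed in the \emph{path order}, that is, depth first and from left to right, starting at the root. In particular, each vertex comes after those lying between it and the root. Call an inner vertex \emph{odd} or \emph{even} according to its level, the lowest one having level $1$. For a DG-operad $\cP$ and a sequence of complexes $W$ there is a natural decomposition \cite[\S5]{htnso}
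\begin{equation}\label{coprod}
(\cP\amalg\cF(W))(n)=\bigoplus_T\bigotimes_{v}Y_v,\qquad
Y_v=\begin{cases}\cP(r_v),&v\text{ odd},\\ W(r_v),&v\text{ even}.\end{cases}
\end{equation}
Here $T$ runs over the trees with $n$ leaves, each attached to an odd vertex, $v$ runs over the inner vertices of $T$ in the path order, and $r_v$ is the number of inputs of $v$. A composite of elements of $\cP$ and $W$ is brought to this form by composing adjacent elements of $\cP$ and inserting identities. The \emph{weight} of a summand is its number of even vertices. The part of weight $0$ is $\cP$.

Suppose that $\cP$ is a strong pseudo-cylinder of $\cO$ and that $W=IV$. The maps $i_0$, $i_1$ and $p$ of the two factors induce DG-operad maps between $\cO\amalg\cF(V)$ and $\cP\amalg\cF(IV)$, which we denote by the same letters. Applying \eqref{tensor} to each summand of \eqref{coprod}, with $h_\cO$ at odd vertices and $h_I$ at even ones, we get an SDR $(i_0,p,h_{\cO,V})$. Its homotopy preserves weights.

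\begin{defn}
Let $\partial\colon V\to\cO$ be a degree $-1$ map from a sequence of complexes to a DG-operad, with $\partial d_V+d_\cO\partial=0$. Extend $\partial$ to a derivation of $\cO\amalg\cF(V)$ which vanishes on $\cO$. The \emph{twisted coproduct} $\cO\amalg_\partial\cF(V)$ is obtained by adding this derivation to the differential of $\cO\amalg\cF(V)$.
\end{defn}

The condition on $\partial$ says that $d_\cO+d_V+\partial$ squares to zero on $\cO\oplus V$. This suffices, because the square of an odd derivation is a derivation. Note that $\partial$ lowers weights by one.

\begin{thm}\label{step}
Let $\cO\amalg_\partial\cF(V)$ be a twisted coproduct and $(\cP,i_0,i_1,p,h_\cO)$ a strong pseudo-cylinder of $\cO$. Define $\partial_I\colon IV\to\cP$ by
\[
\partial_Ii_0x=i_0\partial x,\qquad \partial_I\sigma x=-h_\cO i_1\partial x,\qquad \partial_Ii_1x=i_1\partial x,\qquad x\in V.
\]
Then the twisted coproduct $\cP\amalg_{\partial_I}\cF(IV)$ is defined. It is a strong pseudo-cylinder of $\cO\amalg_\partial\cF(V)$, with the maps $i_0$, $i_1$, $p$ above and the homotopy
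\[
h_\partial=\sum_{n\geq0}(h_{\cO,V}\partial_I)^nh_{\cO,V}.
\]
\end{thm}

\begin{proof}
Throughout, $d$ includes the twisting term $\partial$ or $\partial_I$. We first work on generators, that is, in $\cO\oplus V$ and $\cP\oplus IV$. There $i_0$ and $i_1$ commute with $d$ by definition. Let $\kappa\colon\cO\oplus V\to\cP\oplus IV$ be $h_\cO i_1$ on $\cO$ and $\sigma$ on $V$. Then
\[
p\kappa=0,\qquad d\kappa+\kappa d=i_0-i_1.
\]
The second equation is the homotopy equation on $\cO$ and the definition of $\partial_I\sigma$ on $V$. Hence
\[
d^2\kappa=(i_0-i_1-d\kappa)d=\kappa d^2=0,\qquad pd\kappa=p(i_0-i_1-\kappa d)=0=dp\kappa.
\]
So $d^2=0$ and $pd=dp$ on the image of $\kappa$. Both equations are clear on $\cP$ and on the images of $i_0$ and $i_1$, and these span $\cP\oplus IV$ together with the image of $\kappa$. Thus $\cP\amalg_{\partial_I}\cF(IV)$ is defined, and $i_0$, $i_1$, $p$ are DG-operad maps.

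Put $h=h_{\cO,V}$. Since $h$ is a homotopy for the untwisted differential $d-\partial_I$,
\[
\theta:=i_0p-(dh+hd)=1-(h\partial_I+\partial_Ih).
\]
The first expression shows that $\theta$ is a chain map with $\theta i_0=i_0$. The second shows that it is invertible, as $h\partial_I+\partial_Ih$ lowers weights. Using $h^2=0$, we find
\[
\theta^{-1}h=\sum_{n\geq0}(h\partial_I+\partial_Ih)^nh=\sum_{n\geq0}(h\partial_I)^nh=h_\partial,
\]
the sums being finite on each element. Therefore
\[
dh_\partial+h_\partial d=\theta^{-1}(dh+hd)=\theta^{-1}(i_0p-\theta)=i_0p-1.
\]
Finally, $ph_\partial$, $h_\partial i_0$ and $h_\partial^2$ vanish because each term of $h_\partial$ begins and ends with $h$.
\end{proof}

On the part of weight $0$, the homotopy $h_\partial$ agrees with $h_\cO$. The construction can therefore be iterated transfinitely.

\begin{defn}
A \emph{relatively pseudo-cellular} DG-operad of \emph{length} $\alpha$ is a DG-operad $\cO$ with an increasing filtration $\{\cO_\beta\}_{\beta\leq\alpha}$ such that $\cO_\alpha=\cO$,
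\[
\cO_{\beta+1}=\cO_\beta\amalg_{\partial_\beta}\cF(V_\beta),\qquad\beta<\alpha,
\]
and $\cO_\beta=\bigcup_{\gamma<\beta}\cO_\gamma$ at limit ordinals. It is \emph{pseudo-cellular} if $\cO_0$ is the initial operad, and \emph{cellular} if also the $V_\beta$ consist of free graded modules with zero differential.

Its \emph{canonical strong pseudo-cylinder} $(I\cO,i_0,i_1,p,h)$ is defined recursively. We start from $I\cO_0=\cO_0$, with $i_0=i_1=p=1$ and $h=0$, use Theorem \ref{step} at successor ordinals, and take unions at limit ordinals.
\end{defn}

The graded operad underlying $I\cO$ is $\cO_0\amalg\cF(\bigoplus_\beta IV_\beta)$. Its differential is determined by $i_0$ and $i_1$ being DG-operad maps and by
\begin{equation}\label{dsigma}
d\sigma x=i_0x-i_1x-\sigma d_{V_\beta}x-hi_1\partial_\beta x,\qquad x\in V_\beta.
\end{equation}

\begin{cor}
If all $V_\beta(n)$ are cofibrant complexes, then $(i_0,i_1)\colon\cO\cup_{\cO_0}\cO\to I\cO$ is a cofibration. In particular, $I\cO$ is a strong cylinder when $\cO$ is cellular.
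\end{cor}

\begin{proof}
Let $\cJ_\beta\subset I\cO$ be generated by $i_0\cO$, $i_1\cO$ and the $\sigma V_\gamma$ with $\gamma<\beta$. Then $\cJ_0=\cO\cup_{\cO_0}\cO$ and $\cJ_\alpha=I\cO$. The last term of \eqref{dsigma} lies in $I\cO_\beta\subset\cJ_\beta$, so $\cJ_{\beta+1}$ is a twisted coproduct of $\cJ_\beta$ and $\cF(\sigma V_\beta)$. In other words, $\cJ_\beta\to\cJ_{\beta+1}$ is a push-out of the map obtained by applying $\cF$ to the inclusion of $V_\beta$ in its cone. That inclusion is a cofibration in each arity, being degreewise split with cofibrant cokernel \cite[\S2.3]{hovey}, and $\cF$ is a left Quillen functor.
\end{proof}

The only difficult term in \eqref{dsigma} is the last one. We now exhibit a subspace which contains it, and whose elements are determined by their differentials.

\begin{defn}
Let $\cO$ be pseudo-cellular. A \emph{labeled tree} is a tree with each inner vertex labeled by a generator $i_0x$, $\sigma x$ or $i_1x$ of the appropriate arity, where $x\in V_\beta$ for some $\beta$. We identify it with its composite in $I\cO$. It is \emph{shielded} if, for each vertex with an $i_1$-label, the path to the root passes through a vertex with a $\sigma$-label. Let $K\subset I\cO$ be spanned by the image of $h$ and by the shielded trees with at least one $\sigma$-label.
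\end{defn}

\begin{lem}\label{shield}
The homotopy $h$ kills all shielded trees. Consequently $z=-hdz$ for all $z\in K$, and $K$ contains no non-zero cycle.
\end{lem}

\begin{proof}
Let $t$ be shielded. If all its labels are $i_0$-labels, then $ht=0$ because $hi_0=0$. Otherwise we use induction on the length $\alpha$. As $t$ has finitely many labels, only the case $\alpha=\beta+1$ needs an argument. By the formula in Theorem \ref{step}, it is enough to show that $h_{\cO_\beta,V_\beta}t=0$.

Write $t=\pm z_1\otimes\dots\otimes z_m$ according to the decomposition \eqref{coprod} of $I\cO_\beta\amalg\cF(IV_\beta)$. The even factors are the labels of $t$ taken from $IV_\beta$. The odd factors are the subtrees of $t$ between them, possibly identities, and lie in $I\cO_\beta$. Let $z_j$ be the first factor with a label which is not an $i_0$-label. The factors between $z_j$ and the root precede it, so they have no $\sigma$-labels. Hence $z_j$ is itself shielded, and it must contain a $\sigma$-label. It is thus killed by $p$. It is also killed by its homotopy, by induction if it is an odd factor and by $h_I\sigma=0$ if it is an even one. The earlier factors lie in the image of $i_0$, so they too are killed by their homotopies. In \eqref{tensor}, the summands with $k\leq j$ now vanish at the $k$th factor, and those with $k>j$ vanish at the $j$th. This proves the first claim.

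Since $h^2=0$, $ph=0$ and $p\sigma=0$, both $h$ and $p$ vanish on $K$. The equation $dh+hd=i_0p-1$ gives the rest.
\end{proof}

\section{Examples}

Our main example is the operad of $A$-infinity algebras, with the signs used in \cite{muro}, which come from \cite{lh}.

\begin{defn}
The DG-operad $\cA_\infty$ is free as a graded operad on elements $\mu_n$ of arity $n$ and degree $n-2$, for $n\geq2$, and
\[
d\mu_n=\sum_{\substack{m+q=n+1\\1\leq j\leq m}}(-1)^{m-j+q(j-1)}\mu_m\circ_j\mu_q.
\]
It is cellular, the generators being attached one at a time in order of arity.
\end{defn}

\begin{thm}\label{ainf}
The canonical strong cylinder $I\cA_\infty$ is free as a graded operad on elements $i_0\mu_n$, $i_1\mu_n$ of degree $n-2$ and $\sigma\mu_n$ of degree $n-1$, all of arity $n\geq2$. The maps $i_0$ and $i_1$ preserve differentials, and
\begin{align*}
d\sigma\mu_n={}&i_0\mu_n-i_1\mu_n-\sum_{\substack{m+q=n+1\\1\leq j\leq m}}(-1)^{m-j+q(j-1)}\sigma\mu_m\circ_ji_1\mu_q\\
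&+\sum(-1)^{\epsilon}\,i_0\mu_r(\id^{j_0},\sigma\mu_{t_1},\id^{j_1},\dots,\sigma\mu_{t_s},\id^{j_s}).
\end{align*}
Here $\id^j$ stands for $j$ consecutive identities. The last sum runs over $s\geq1$, $t_k\geq2$ and $j_k\geq0$ with $j_0+t_1+j_1+\dots+t_s+j_s=n$ and $r=s+j_0+\dots+j_s\geq2$, and
\[
\epsilon=\sum_{k=1}^s(t_k-1)\Bigl(j_0+\sum_{l=1}^{k-1}(t_l+j_l)\Bigr).
\]
\end{thm}

For a complex $X$, let $\cE(X)=\{\operatorname{Hom}(X^{\otimes n},X)\}_{n\geq0}$ be its endomorphism operad.

\begin{cor}\label{maps}
Let $\varphi,\varphi'\colon\cA_\infty\to\cE(X)$ be $A$-infinity structures on $X$. DG-operad maps $H\colon I\cA_\infty\to\cE(X)$ with $Hi_1=\varphi$ and $Hi_0=\varphi'$ correspond bijectively to $A$-infinity maps $(X,\varphi)\to(X,\varphi')$ with linear part $1_X$. The higher components are the $H(\sigma\mu_n)$.
\end{cor}

We prove both statements after the next lemma. First we remove the signs. The operad $\cE(\Sigma\Bbbk)$ has a basis $\{u_n\}$, with $u_n$ of arity $n$ and degree $1-n$, such that $u_m\circ_ju_q=(-1)^{(q-1)(m-j)}u_{m+q-1}$. The \emph{operadic suspension} $\Lambda\cO$ of a DG-operad is its aritywise tensor product with $\cE(\Sigma\Bbbk)$. We identify $x\in\cO(m)$ with $x\otimes u_m$. Then $\Lambda\cO$ has the same elements and differential as $\cO$, while its degrees and compositions are
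\begin{equation}\label{susp}
\|x\|=|x|+1-m,\qquad x\bullet_jy=(-1)^{\|y\|(m-j)+|y|(j-1)}x\circ_jy.
\end{equation}

A \emph{series} in a DG-operad is a formal sum $x=\sum_{n\geq1}x_n$, where $x_n$ has arity $n$ and all $x_n$ have the same degree. For series $x$, $y$, $f$ we put
\[
x[f]=\sum_rx_r(f,\dots,f),\qquad
x[f;y]=\sum_r\sum_{j=1}^rx_r(\underbrace{f,\dots,f}_{j-1},y,f,\dots,f),
\]
and $x\{y\}=x[\id;y]$. These sums are finite in each arity. By \eqref{susp}, the series $\mu=\sum_{n\geq2}\mu_n$ has degree $-1$ in $\Lambda\cA_\infty$ and satisfies $d\mu=\mu\{\mu\}$.

\begin{lem}\label{bianchi}
Let $a$, $b$, $f$ be series of degrees $-1$, $-1$, $0$ in a DG-operad, with $da=a\{a\}$ and $db=b\{b\}$. Then $e=df-a[f]+f\{b\}$ satisfies
\[
de=a[f;e]+e\{b\}.
\]
\end{lem}

\begin{proof}
The associativity laws of an operad give
\[
(a\{a\})[f]=a[f;a[f]],\qquad (a[f])\{b\}=a[f;f\{b\}],\qquad (f\{b\})\{b\}=f\{b\{b\}\}.
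\]
No signs appear in the first two equations, as $f$ is even. In the third, the terms with the two copies of $b$ in different inputs of $f$ cancel in pairs, as $b$ is odd. The Leibniz rule now yields
\[
d(a[f])=a[f;a[f]-df],\qquad d(f\{b\})=(df+f\{b\})\{b\}.
\]
Therefore $de=a[f;e-f\{b\}]+(e+a[f])\{b\}=a[f;e]+e\{b\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ainf}]
Only the formula for $d\sigma\mu_n$ remains to be proved. Apply Lemma \ref{bianchi} in $\Lambda(I\cA_\infty)$ to
\[
a=i_0\mu,\qquad b=i_1\mu,\qquad f=\id+\sum_{n\geq2}\sigma\mu_n.
\]
We have $e_1=0$. For $n\geq2$, the component $e_n$ is the left-hand side of the formula minus its right-hand side. Indeed, by \eqref{susp}, inserting $i_1\mu_q$ in the $j$th input of an element of arity $m$ contributes the sign $(-1)^{m-j+q(j-1)}$, and inserting $\sigma\mu_t$ there contributes $(-1)^{(t-1)(j-1)}$. Inserting $\sigma\mu_{t_1},\dots,\sigma\mu_{t_s}$ from left to right thus gives $(-1)^\epsilon$.

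By \eqref{dsigma}, $d\sigma\mu_n-i_0\mu_n+i_1\mu_n$ lies in the image of $h$. Every tree in the two sums has a $\sigma$-label and is shielded: those in the first sum have a $\sigma$-label at the bottom, and those in the second have no $i_1$-labels. Hence $e_n\in K$.

Suppose that $e_m=0$ for all $m<n$. Since $a$ and $b$ start in arity $2$, the arity $n$ part of $a[f;e]+e\{b\}$ involves only these $e_m$. So $de_n=0$ by Lemma \ref{bianchi}, and $e_n=0$ by Lemma \ref{shield}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maps}]
Identify $\Lambda\cE(X)$ with $\cE(\Sigma X)$, and let $D$ be the differential of $\Sigma X$, regarded as a series concentrated in arity $1$. The differential of a series $x$ is $D\{x\}-(-1)^{\|x\|}x\{D\}$. Put $a=\varphi'\mu$ and $b=\varphi\mu$. The equation $da=a\{a\}$ becomes $(a-D)\{a-D\}=0$, which is the bar construction form of an $A$-infinity structure, and likewise for $b$. In this form, an $A$-infinity map is a degree $0$ series $f$ with $(a-D)[f]=f\{b-D\}$, that is, $df=a[f]-f\{b\}$. By Theorem \ref{ainf}, this is exactly the condition on $f=\id+\sum_{n\geq2}H(\sigma\mu_n)$ for $H$ to preserve differentials.
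\end{proof}

The same lemma on trees shows that $I\cO$ generalizes the cylinder of Baues and Lemaire, a fact proved by direct computation at the end of \cite[\S2]{muro}.

\begin{exm}
Let $\cO$ be pseudo-cellular, with all $V_\beta$ concentrated in arities $0$ and $1$. Define $S\colon\cO\to I\cO$ by $S=\sigma$ on generators and the Leibniz rule
\[
S(x\circ_1y)=Sx\circ_1i_1y+(-1)^{|x|}i_0x\circ_1Sy.
\]
Its values lie in $K$. Suppose that $dS+Sd=i_0-i_1$ on $\cO_\beta$, as is the case for $\beta=0$. Applying $h$ and using Lemma \ref{shield}, we get $S=hi_1$ on $\cO_\beta$. Then \eqref{dsigma} says that $dS+Sd=i_0-i_1$ on $V_\beta$. Both sides obey the Leibniz rule above, without the sign, so they agree on $\cO_{\beta+1}$. By transfinite induction, $hi_1=S$ on $\cO$, and $d\sigma x=i_0x-i_1x-Sdx$ for every generator $x$.
\end{exm}

\begin{thebibliography}{9}

\bibitem{bl}
H.-J. Baues and J.-M. Lemaire, \emph{Minimal models in homotopy theory}, Math. Ann. \textbf{225} (1977), 219--242.

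\bibitem{bhp}
M. Bordemann, H.-C. Herbig, and M.~J. Pflaum, \emph{A homological approach to singular reduction in deformation quantization}, arXiv:math-ph/0603078.

\bibitem{fresse}
B. Fresse, \emph{Operadic cobar constructions, cylinder objects and homotopy morphisms of algebras over operads}, arXiv:0902.0177.

\bibitem{hlv}
E. Hoffbeck, J. Leray, and B. Vallette, \emph{Simplicial properadic homotopy}, arXiv:2505.22004.

\bibitem{hovey}
M. Hovey, \emph{Model categories}, Math. Surveys Monogr., vol.~63, Amer. Math. Soc., 1999.

\bibitem{lh}
K. Lef\`evre-Hasegawa, \emph{Sur les $A_\infty$-cat\'egories}, Ph.D. thesis, Universit\'e Paris 7, 2003.

\bibitem{markl}
M. Markl, \emph{Homotopy diagrams of algebras}, arXiv:math/0103052.

\bibitem{htnso}
F. Muro, \emph{Homotopy theory of nonsymmetric operads}, Algebr. Geom. Topol. \textbf{11} (2011), 1541--1599.

\bibitem{muro}
F. Muro, \emph{Cylinders for non-symmetric DG-operads via homological perturbation theory}, arXiv:1505.02945.

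\end{thebibliography}

\end{document}
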